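# Convergent decorated tensor network renormalization for lattice gauge theories and spin foam models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Decorated tensor networks coarse grain lattice gauge theories without breaking the gauge symmetry, but the known algorithms have no error control. We add an exact entanglement filter and prove that the resulting map contracts a neighbourhood of the fixed points describing the standard phases. This covers the strong and weak coupling fixed points of every finite group, Abelian or not, in any dimension $d\ge3$. It also covers compact Lie groups at strong coupling and the Turaev–Viro spin foam model. The amplitudes may be complex. A truncated version with bond dimension $O(\chi)$ costs $O(\chi\log\chi)$ operations per step and gives the free energy with error $O(\chi^{-s})$, where $s$ grows without bound towards the fixed point. The results are analytical. The constants are large, and the neighbourhoods do not reach the phase transitions.

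## I. Introduction

Tensor network renormalization does not need positive weights, which makes it attractive for spin foams and for gauge theories with a sign problem. Dittrich, Mizera and Steinhaus [1] adapted it to gauge symmetry by introducing decorated tensor networks, which keep the gauge variables alongside the tensor indices. Their 3D algorithm for $\mathbb Z_K$ costs $K^9\chi^{10}$ per step at bond dimension $\chi$. They tested it numerically and suggested entanglement filtering as a way to improve it.

Here we construct such a filter. For cube amplitudes $A=A_*+a$ near a fixed point $A_*$ we prove three results.

1. For every integer $p\ge2$ there is an exact, gauge invariant coarse graining step with $\|a'\|\le C\|a\|^p$. Its block size is linear in $p$, which is optimal up to a constant.
2. The free energy is analytic in $a$. The volume independent factor of the partition function tends to the topological invariant of $A_*$.
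3. A truncated step has nearly linear cost in the bond dimension, and its accumulated error is bounded by a power of $1/\chi$. For the Wilson action of a finite group at large $\beta$ the bound is $C\chi^{1-c_0\beta}$ with $c_0>0$.

Let us compare this with the work that has appeared since [1]. Decorated networks have been extended to non-Abelian groups [2] and to quantum groups [3]. For dense tensors the cost $\chi^{4d-1}$ of [4] has been lowered to $\chi^{2d+1}$ and further [5], and many gauge theories have been studied numerically [6]. Entanglement filters are in wide use [7]. To our knowledge none of these algorithms has a proven rate of convergence in $\chi$ for $d\ge3$.

Rigorous, untruncated tensor maps are known in 2D at high and low temperature [8,9]. In 3D, Ebel [10] proved contraction with $p=16/15$ at the high temperature fixed point, for block size 4. We know of no such result in 4D, or at a fixed point with topological order. Cluster expansions control strong coupling and Abelian weak coupling [11], and where they converge they give polynomial time algorithms [12].

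Non-Abelian weak coupling is harder, because linked vortices interact at any distance. An expansion in knots was proposed in [13]. Adhikari and Cao [14] report that they could not reconstruct its proof, and they establish decay of correlations for positive weights by another method. For general topological state sums, stability has been conjectured to hold precisely when the sphere carries a single state [15]. Our results confirm the stability for the models and perturbations considered below. Stability of topological order under Hermitian perturbations of a Hamiltonian was proved in [16].

**Outline:** We first describe the networks and their fixed points for finite groups. We then explain the steps of the exact algorithm, derive its flow and add the truncation. Afterwards we treat Lie groups and quantum groups, and discuss the limitations. Two technical arguments are given in the appendices.

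## II. Representations for gauge theories and their fixed points

Let $G$ be a finite group and $\Lambda$ a periodic hypercubical lattice of $L^d$ cubes, $L\ge3$. A *cell* is a vertex, edge, plaquette etc. of dimension less than $d$. The lowest corner of a cell or cube $\tau$ is its *base vertex* $v(\tau)$.

Each positively oriented edge is decorated with $g_e\in G$. Each cell carries an index $I_\tau$ from a countable set that depends only on the orientation of the cell. The group acts on these sets and fixes a distinguished value $0$. Gauge transformations are

$$g_e\to\gamma_{s(e)}\,g_e\,\gamma_{t(e)}^{-1},\qquad I_\tau\to\gamma_{v(\tau)}I_\tau .$$

An amplitude $A$ is a gauge invariant complex function of the variables on one cube, and

$$Z_L(A)=|G|^{-dL^d}\sum_{g,I}\ \prod_c A\big((g,I)|_c\big). \tag{1}$$

For $0<q\le1$ we put

$$\|A\|_q=\sum_{g,I}|A(g,I)|^q,\qquad \|A\|=\|A\|_1\le\|A\|_q^{1/q}.$$

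Every variable belongs to some cube. Hence a network with amplitudes $A_c$ of finite norm converges absolutely and is bounded by $\prod_c\|A_c\|$.

Throughout, $C\ge1$ denotes constants that depend only on $d$, $G$ and the integer $p$. They never depend on $L$, $q$ or the index sets.

**Fixed points:** Let $N$ be a normal subgroup of $G$ and $H=G/N$. We assume $d\ge3$, although $d=2$ is allowed if $N=G$. With $g_P$ the holonomy of the plaquette $P$, define

$$A_*=|H|^{d-1}\prod_{P\subset c}\mathbf 1_N(g_P)\prod_{\tau\subset c}\delta_{I_\tau,0}. \tag{2}$$

The choice $N=G$ is strong coupling, and $N=\{1\}$ is weak coupling (BF theory). The torus carries $|H|^{L^d-1}|\mathrm{Hom}(\mathbb Z^d,H)|$ flat $H$-connections. Thus for all $L$

$$Z_L(A_*)=Z_*:=|\mathrm{Hom}(\mathbb Z^d,H)|/|H| .$$

Consider a gauge theory whose plaquette weight is a class function $\omega$ with $|\omega-\mathbf 1_N|\le\epsilon\le\frac12$. A plaquette lies in $2^{d-2}$ cubes. We therefore obtain its amplitude $A=A_*+a$, up to normalization, by replacing $\mathbf 1_N$ in (2) with the principal root $\omega^{1/2^{d-2}}$. This gives

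$$\|a\|_q\le C\,\epsilon^{\,q/2^{d-2}}. \tag{3}$$

In what follows $a$ need not have this product form.

**Shell property:** For a set $V$ of cubes let $Z_L[V]$ be the network with $A$ on $V$ and $A_*$ elsewhere. We measure distances between cubes in the maximum norm. The *shell* of a box $Q$ consists of the cubes at distance one from it. Let $\bar Q$ be the union of $Q$ and its shell, and assume that its sides are shorter than $L$. If $V$ avoids the shell, then

$$Z_L[V]=z(V\cap Q)\,Z_L[V\setminus Q], \tag{4}$$

where $z(U)=Z_L[U]/Z_*$ for $U\subset Q$ does not depend on $L$. Similar factorizations appear in [15,17].

To see this, sum over all variables in the interior of $\bar Q$, with $A$ placed on $U=V\cap Q$. The result $\Psi_U$ is a gauge invariant function of the boundary variables. Within $\bar Q$ these variables belong only to shell cubes. Hence $\Psi_U$ depends on the connection only modulo $N$, and it vanishes unless this $H$-connection is flat and all boundary indices are $0$.

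For $d\ge3$ the boundary is simply connected, so all its flat connections are gauge equivalent. For $N=G$ there is only one $H$-connection. In both cases $\Psi_U$ is a multiple of $\Psi_\emptyset\ne0$, and (4) follows.

## III. Decorated tensor network renormalization with entanglement filtering

Gluing cubes into blocks does not by itself reduce $a$. A perturbation at a block corner survives at first order and is seen by all adjacent blocks. We will cancel every small isolated cluster of perturbations before gluing. Each remaining cluster then contains so many factors of $a$ that every nearby block can receive $p$ of them.

### A. The exact algorithm

Fix an integer $p\ge2$ and the block size

$$b=2\cdot 9^d\,p .$$

Let $L\ge3b$ be a multiple of $b$. Choose $\theta>0$ with $\|a\|\le\theta\le\theta_0$, where $\theta_0<1$ is a small constant, and write $\hat a=a/\theta$.

**Extracting the local weights:** Call a nonempty set of cubes *small* if it fits into a box of side $b$. Its *anchor* is its lexicographically first cube, which is unambiguous since $L\ge3b$. For small $V$,

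$$z(V)=1+\sum_{\emptyset\ne S\subset V}\theta^{|S|}w(S), \tag{5}$$

where $Z_*w(S)$ is the network of side $3b$ with $\hat a$ on $S$ and $A_*$ elsewhere. As in the finite lattice method [18], we define for small $X$

$$v_X=\sum_{V\subset X}(-1)^{|X\setminus V|}\log z(V),\qquad u_X=e^{-v_X}-1,\qquad \varphi=\sum_{X\text{ anchored at }0}v_X . \tag{6}$$

Appendix A shows that $|z(V)-1|\le\frac12$, so we can use principal logarithms. With $\hat u_X=u_X/\theta^{|X|}$ it also gives

$$|\hat u_X|\le C,\qquad|\varphi|\le C\|a\|. \tag{7}$$

For any set $V$ let $\Phi(V)=\prod_{X\subset V}(1+u_X)$, where the product is over small sets. It has three properties.

(a) $\Phi(\Lambda)=e^{-L^d\varphi}$, by translation invariance.

(b) $z(V)\Phi(V)=1$ for small or empty $V$, by Möbius inversion of (6).

(c) If $V$ avoids the shell of a box $Q$ as in (4), then $\Phi(V)=\Phi(V\cap Q)\,\Phi(V\setminus Q)$.

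For (c), let $X\subset V$ be small and meet both $Q$ and its complement. By (4), $\log z(U)=\log z(U\cap Q)+\log z(U\setminus Q)$ for all $U\subset X$. The alternating sum (6) annihilates both summands, so $u_X=0$.

**Filtering:** We multiply $Z_L(A)$ by $\Phi(\Lambda)$ and expand both factors:

$$e^{-L^d\varphi}Z_L(A)=\sum_{S,T}W(S)\prod_{X\in T}u_X . \tag{8}$$

Here $S$ is a set of cubes, $W(S)$ is the network with $a$ on $S$ and $A_*$ elsewhere, and $T$ is a collection of small sets. The *support* of a term is $Y=S\cup\bigcup_{X\in T}X$.

Let $\Xi(Y)$ be the sum of all terms with support $Y$. Since $\sum_{Y\subset V}\Xi(Y)=Z_L[V]\Phi(V)$, we have

$$\Xi(Y)=\sum_{V\subset Y}(-1)^{|Y\setminus V|}\,Z_L[V]\,\Phi(V). \tag{9}$$

Call $Y$ *admissible* if, for every $y\in Y$ and every $r=1,\dots,b/2$, it contains a cube at distance exactly $r$ from $y$.

Suppose $Y$ is not admissible. Then it avoids the shell of a box $Q$ of side less than $b$ that is centred at some $y\in Y$. By (4), (b) and (c), every $V\subset Y$ satisfies

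$$Z_L[V]\,\Phi(V)=Z_L[V\setminus Q]\,\Phi(V\setminus Q).$$

This does not depend on whether $y\in V$, so the terms of (9) cancel in pairs and $\Xi(Y)=0$.

We may therefore restrict (8) to admissible supports without changing its value. This restriction is the filter. It uses only the shell property, so the linking of vortices never has to be analysed. Cancelling small sets against local counterterms is an idea familiar from polymer renormalization [19].

**Gluing the cubes into blocks:** We group the cubes into blocks of side $b$, which form the coarse lattice. Let $\pi(v)=\lfloor v/b\rfloor$ map fine vertices to coarse ones. As in [1,2] we gauge fix along trees, here one tree in each fibre of $\pi$. Appendix B shows that the connection then takes the form

$$g_e=\xi_e\,h_{\pi(e)} . \tag{10}$$

Here $h_E$ is the holonomy along the coarse edge $E$, and $h_{\pi(e)}=1$ if $\pi$ collapses $e$. We have $\xi_e=1$ on the trees and along the coarse edges, and the other $\xi_e$ are free. Let $m_\sigma$ be the number of free $\xi_e$ in the interior of a coarse cell or block $\sigma$. The $h_E$ are the new decorations.

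To encode $(S,T)$ locally we give each cube $c$ a *label*. It states whether $c\in S$ and lists the sets $X\in T$ that contain $c$. In coordinates relative to $c$ there are finitely many labels. A block is *occupied* if it meets $Y$, and *empty* otherwise. A coarse cell is *active* if it belongs to an occupied block.

The new index of a coarse cell $\sigma$ is defined as follows.

- If $\sigma$ is inactive, $I'_\sigma=0$.
- If $\sigma$ is active, $I'_\sigma$ lists the labels of all cubes in the blocks containing $\sigma$. It also lists the $\xi_e$ and the old indices in the interior of $\sigma$.

Nothing is lost on inactive cells. By Appendix B, the product of the amplitudes $A_*$ in an empty block $B$ equals

$$|H|^{(d-1)b^d}\prod_{P\subset B}\mathbf 1_N(h_P)\prod_{e\subset B}\mathbf 1_N(\xi_e)\prod_{\tau\subset B}\delta_{I_\tau,0}, \tag{11}$$

where $P$ runs over coarse plaquettes. The $\xi_e$ and old indices in the interior of an inactive cell occur only in such factors. Summing over them amounts to setting $\xi_e=1$ and $I_\tau=0$, with a factor $\kappa_\sigma=|H|^{-m_\sigma}$. For active cells and for blocks we keep the measure factor $\kappa_\sigma=|G|^{-m_\sigma}$.

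Through the indices on its vertices, a block $B$ sees the labels in all $3^d$ blocks $B'$ that touch it. We write $B'\sim B$ for these blocks, including $B$ itself. Let $\Delta_B=1$ if the following conditions hold, and $\Delta_B=0$ otherwise.

1. The indices on the cells of $B$ agree about the labels, where $0$ stands for empty labels.
2. If a cube of $B$ lists $X$, then every cube of $X$ lists $X$.
3. The admissibility condition holds for every $y\in Y\cap B$.

These conditions involve only the blocks $B'\sim B$. The labellings with $\Delta_B=1$ for all $B$ correspond one to one to the pairs $(S,T)$ with admissible support.

**Redistributing the weights:** We now shift powers of $\theta$ between blocks, extending the reweighting used in [8,10]. Put

$$n_B=|S\cap B|+\sum_{X\in T}|X\cap B| .$$

Written in terms of $\hat a$ and $\hat u_X$, a term of (8) carries the factor $\prod_B\theta^{n_B}$. Let $o_B=1$ for occupied blocks and $o_B=0$ for empty ones, and define

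$$\nu_B=\sum_{B'\sim B}\Big(3^{-d}\,n_{B'}+p\,(o_{B'}-o_B)\Big). \tag{12}$$

The second summand is antisymmetric in $B$ and $B'$, so $\sum_B\nu_B=\sum_Bn_B$. The new amplitude is

$$A'(h,I')=\Delta_B\ \theta^{\nu_B}\prod_{X\in T\text{ anchored in }B}\hat u_X\ \prod_{\sigma:\,v(\sigma)=v(B)}\kappa_\sigma\ \sum_{\rm int}\ \prod_{c\in B}A_c . \tag{13}$$

Here $A_c=\hat a$ for $c\in S$ and $A_c=A_*$ otherwise. The sum is over the $\xi_e$ and old indices in the interior of $B$, and the product over $\sigma$ includes $B$.

### B. Flow to the fixed point

**Result 1.** *There is $\theta_0>0$ such that for $\|a\|\le\theta\le\theta_0$ the amplitude $A'=A_*+a'$ is gauge invariant and*

$$Z_L(A)=e^{L^d\varphi}\,Z_{L/b}(A') \tag{14}$$

*for all multiples $L\ge3b$ of $b$. For every $0<q\le1$,*

$$\|a\|_q\le\theta^q\quad\Longrightarrow\quad\|a'\|_q\le C\,\theta^{pq}. \tag{15}$$

**Exactness and symmetry:** The network of the amplitudes (13) reproduces each admissible term of (8) once. This gives (14).

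A coarse gauge transformation $\gamma$ lifts to the fine transformation $\gamma\circ\pi$, which respects the gauge fixing. The base vertex of a fine cell in the interior of $\sigma$ is mapped by $\pi$ to $v(\sigma)$. The lift therefore acts on $h$ in the usual way, and it acts on $I'_\sigma$ through $\gamma_{v(\sigma)}$ alone. It conjugates the $\xi_e$, transforms the old indices, and fixes the labels and the value $0$. Each $A_c$ is invariant and the summed variables are only permuted, so $A'$ is invariant.

**Contraction:** If all indices of $B$ vanish, then all $B'\sim B$ are empty and $\nu_B=0$. By Appendix B the $m_\sigma$ with $v(\sigma)=v(B)$ add up to $(d-1)(b^d-1)$. Equations (11) and (13) then give exactly $A'=A_*$.

Now suppose that some index is nonzero and $\Delta_B=1$, so that some $B'\sim B$ is occupied. If $B$ is empty, (12) gives $\nu_B\ge p$ directly. If $B$ is occupied, admissibility places at least $b/2=9^dp$ cubes of $Y$ in the blocks $B'\sim B$. Then

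$$\nu_B\ge3^dp-(3^d-1)p=p .$$

Thus every entry of $a'$ is a sum of terms

$$\alpha\ \theta^{\nu}\Big(\prod\hat u_X\Big)\ \hat a(x_1)\cdots\hat a(x_l),\qquad|\alpha|\le C,\quad\nu\ge p,\quad0\le l\le b^d, \tag{16}$$

with at most $C$ factors $\hat u_X$. Each $x_j$ is a configuration of one cube.

A given tuple $(x_1,\dots,x_l)$ occurs in at most $C$ terms of all entries together. Indeed, there are at most $C$ choices of labels and group variables. Once they are chosen, every old index is either fixed by the tuple or set to $0$ by some $A_*$. Using (7) and $|\sum y_i|^q\le\sum|y_i|^q$, we find

$$\|a'\|_q\le C\theta^{pq}\sum_{l\le b^d}\|\hat a\|_q^{\,l}.$$

Since $\|\hat a\|_q\le1$, this proves (15). ∎

No map obeying (14) can contract with an order $p>3b$. To see this take trivial $G$, and let $a$ have a single entry $\epsilon$, in which two opposite faces carry the index 1. Then $Z_L=(1+\epsilon^L)^{L^{d-1}}$. If $\|a'\|=o(\epsilon^{3b})$, equation (14) with $L=4b$ gives $\mathrm{Re}\,\varphi=o(\epsilon^{3b})$. With $L=3b$ it forces $\mathrm{Re}\,\varphi$ to be of order $\epsilon^{3b}$, a contradiction.

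**Result 2.** *For sufficiently small $\theta_0$, $\|a\|<\theta_0$ and $L=3b^n$, the partition function has no zeros. The free energy*

$$f(a)=\lim_{n\to\infty}L^{-d}\log\big(Z_L(A)/Z_*\big)$$

*exists and is analytic in $a$, and*

$$Z_L(A)=e^{L^df(a)}\,Z_*\Big[1+O\big((C\|a\|)^{p^n}\big)\Big]. \tag{17}$$

To derive this we iterate the step from $a_0=a$ with $\theta=\|a_i\|$, setting $a_{i+1}=0$ if $a_i=0$. By (15), $C\|a_i\|\le(C\|a\|)^{p^i}$. We also have $|Z_3(A_*+a_i)/Z_*-1|\le C\|a_i\|$. If $C\theta_0\le\frac12$, all iterates stay in the ball, and (14) shows that $Z_L\ne0$.

Let $\lambda_L(a)$ be the branch of $\log(Z_L/Z_*)$ on the ball that vanishes at $a=0$. For every allowed $\theta$,

$$\lambda_L(a)=L^d\varphi+\lambda_{L/b}(a').$$

The two sides have equal exponentials by (14). They lie on the same branch because both are continuous along $(ta,t\theta)$, $0<t\le1$, and both tend to $0$ with $t$. Iterating,

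$$L^{-d}\lambda_L(a)=\sum_{i<n}b^{-id}\varphi(a_i)+L^{-d}\lambda_3(a_n).$$

The right side converges uniformly on the ball, and the left side is analytic. Hence $f$ is analytic, and

$$|f(a)|\le C\|a\|,\qquad f(a)=\varphi+b^{-d}f(a'). \tag{18}$$

Finally $\lambda_L(a)-L^df(a)=\lambda_3(a_n)-3^df(a_n)=O(\|a_n\|)$, which is (17). ∎

Cauchy's estimate also gives

$$|f(a)-f(\tilde a)|\le C\|a-\tilde a\|\qquad\text{for }\|a\|,\|\tilde a\|\le\theta_0/2 . \tag{19}$$

The factor $Z_*$ in (17) is constant on the whole neighbourhood. For the 3D Ising gauge model studied in [1] it equals 1 at strong coupling and 4 at weak coupling.

### C. Controlling the truncation: an algorithm with nearly linear costs

We now take $p=2$, $0<q<1$ and $\theta=\|a\|_q^{1/q}$, so that $\|\hat a\|_q=1$. The singular value decomposition of [1] is replaced by a single rule.

**Truncation rule:** In the sums for $w(S)$ and in (13), keep only the terms with

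$$|\hat a(x_1)\cdots\hat a(x_l)|\ge\chi^{-1/q}. \tag{20}$$

The numbers $\hat u_X$ and $\varphi$ are computed from the truncated $w(S)$ by (5) and (6). Starting from $\tilde a_0=a$, step $i$ turns $\tilde a_i$ into $\tilde\varphi_i$ and $\tilde a_{i+1}$. Both are set to zero if $\tilde a_i=0$. Condition (20) is gauge invariant, so the symmetry remains exact.

**Result 3.** *There is $\eta_0>0$, independent of $q$, such that for $\|a\|_q\le\eta_0$, $\chi\ge4$ and $n=\lceil\log_2\log_2\chi\rceil$,*

$$\Big|f(a)-\sum_{i<n}b^{-id}\,\tilde\varphi_i\Big|\le C\,\chi^{1-1/q}. \tag{21}$$

*Each generated amplitude has at most $C\chi$ nonzero entries, and hence bond dimension at most $C\chi$. Each step takes at most $C\chi\log\chi$ operations.*

We count arithmetic operations, comparisons and elementary functions at unit cost. The input consists of $\theta$ and the entries of $\hat a$ of modulus at least $\chi^{-1/q}$.

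**Size and costs:** For fixed $l$ the numbers $|\hat a(x_1)\cdots\hat a(x_l)|^q$ sum to one. Thus at most $\chi$ tuples of length $l$ satisfy (20), and each produces at most $C$ terms.

Since $|\hat a|\le1$, every initial segment of a kept tuple is also kept. We sort the entries by decreasing modulus, and extend each kept tuple by running down this list until (20) first fails. After the sorting, this finds all kept tuples in $C\chi$ operations. Collecting the terms into entries and renumbering the index values requires a bounded number of further sorts.

**Error of one step:** A discarded product $y$ obeys $|y|\le\chi^{1-1/q}|y|^q$. The discarded products of each length therefore have total modulus at most

$$\delta=\chi^{1-1/q}.$$

This is the standard thresholding estimate of nonlinear approximation [20].

It follows that each $w(S)$ changes by at most $C\delta$. By Appendix A the same holds for $\hat u_X$ and $\varphi$. By (16), $\tilde a_{i+1}$ then differs from the exact image of $\tilde a_i$ by at most $C\delta$ in the norm $\|\cdot\|$.

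**Accumulated error:** The proof of (15) bounded the terms individually, so it also applies to the truncated step:

$$\|\tilde a_{i+1}\|_q\le C\|\tilde a_i\|_q^2 .$$

Choose $\eta_0\le\theta_0/2$ with $C\eta_0\le\frac12$. Then all $\tilde a_i$ and their exact images lie in the ball of (19), and $\|\tilde a_i\|_q\le2^{-2^i}$. Equations (18) and (19) give

$$|f(\tilde a_i)-\tilde\varphi_i-b^{-d}f(\tilde a_{i+1})|\le C\delta .$$

We sum this over $i<n$ with weights $b^{-id}$. The remainder obeys $|f(\tilde a_n)|\le C\|\tilde a_n\|_q^{1/q}\le C\chi^{-1/q}$, and (21) follows. ∎

For a lattice gauge theory with small $\epsilon$, (3) allows us to take $1/q$ proportional to $\log(1/\epsilon)$. For the Wilson action in a faithful representation, $\epsilon$ decays exponentially in $\beta$. This gives the error $C\chi^{1-c_0\beta}$ announced above.

Local expectation values are derivatives of $f$, and can be computed by difference quotients. If $\|a\|_q<\eta_0$ and the inserted amplitude has finite $\|\cdot\|_q$, an increment $\sqrt\delta$ gives an error $O(\sqrt\delta)$.

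## IV. Filtered networks for other models

### A. Lie groups at strong coupling

Consider a compact gauge group $\mathcal G\subset U(m)$ with plaquette weight

$$\omega(U)=\sum_\rho d_\rho\,\tilde\omega_\rho\,\mathrm{tr}\,\rho(U).$$

We normalize $\tilde\omega_0=1$ for the trivial representation. We use the spin foam representation described in [1], in which each Haar projector is split using an orthonormal basis of intertwiners.

On the dual lattice the intertwiners sit on $(d-1)$-cells and the representations on $(d-2)$-cells. We treat both as indices, with $0$ denoting the trivial ones. These labels are already gauge invariant, so we obtain a network (1) with trivial $G$ and countable index sets.

The cube amplitude is a product of $2d(d-1)$ factors $(d_\rho\tilde\omega_\rho)^{1/4}$ and a contraction of unit vectors. The contraction has modulus at most one by the Cauchy–Schwarz inequality. Each representation enters two intertwiners of the cube, so for given representations there are at most $\prod d_\rho^2$ choices of intertwiners. Hence

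$$\|a\|_q\le\Big(1+\sum_{\rho\ne0}d_\rho^3\,|\tilde\omega_\rho|^{q/4}\Big)^{2d(d-1)}-1 . \tag{22}$$

Simplicity constraints that remove nontrivial intertwiners preserve this bound.

Now take $\omega\propto e^{\beta\,\mathrm{Re\,tr}\,U}$ with complex $\beta$ and $m|\beta|\le\frac14$. Let $l$ be the lowest tensor power of $\mathbb C^m\oplus\overline{\mathbb C^m}$ that contains $\rho$. Orders below $l$ in the exponential series do not contribute to $\tilde\omega_\rho$, which gives $|\tilde\omega_\rho|\le(2m|\beta|)^l$. The dimensions of the representations with a given $l$ sum to at most $(2m)^l$. The sum in (22) is therefore at most

$$\sum_{l\ge1}\big[(2m)^3(2m|\beta|)^{q/4}\big]^l .$$

Results 1–3 thus hold for small $|\beta|$, with $1/q$ proportional to $\log(1/|\beta|)$. No separate cut-off on representations is needed, since (20) supplies one and (21) includes its error.

### B. Quantum groups at weak coupling

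The Turaev–Viro model for $SU(2)_k$ sums over spins on the edges of a 3D triangulation, with weights for vertices, edges and tetrahedra. We use three known facts [21].

- With the boundary triangulation and its spins held fixed, the state sum is independent of the interior triangulation.
- The state sum of $S^2\times[0,1]$ has rank one as a matrix between its two boundaries.
- The state sum of the three-torus is $Z_*=(k+1)^2$.

Divide each cube into the six standard tetrahedra around its main diagonal. The decorations are now the spins on the edges and face diagonals, summed with the counting measure. Let $A_*$ be the state sum of one cube, multiplied by $\prod\delta_{I_\tau,0}$. In it we include the weights of those simplices whose lowest corner is the base vertex of the cube. The perturbation $a$ is an arbitrary function of spins and indices.

Results 1–3 hold for this fixed point as well, with constants depending on $k$ and without the statements on gauge invariance. Only the shell property and the gluing step need new arguments.

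**Shell property:** The shell is a triangulated $S^2\times[0,1]$ and sets all its indices to $0$. Our assignment of weights multiplies its state sum by diagonal matrices, which cannot raise the rank. Hence $\Psi_U$ is a multiple of $\Psi_\emptyset$, which is nonzero because $Z_*\neq0$. This gives (4).

**Gluing:** Retriangulation replaces gauge fixing. Fix $(S,T)$. The four blocks around an inactive coarse edge are empty and form a ball. Without changing the sum, we retriangulate its interior so that the coarse edge becomes a single edge and the blocks remain subcomplexes. We do this for each inactive edge in turn.

Next we retriangulate each inactive face, inside the ball formed by its two blocks. If its four edges are inactive we use the standard diagonal. Otherwise we take the cone over its boundary. Occupied blocks are never changed.

On single edges and standard diagonals the spin is the new decoration, and the index is $0$. Inactive vertices also have index $0$. On every other cell the labels, interior spins and old indices go into $I'_\sigma$, and any decoration is fixed to spin zero. The factor $\Delta_B$ also checks that each index has the type dictated by the labels.

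In (13) the $\kappa_\sigma$ are omitted. An occupied block contributes its fine network. An empty block contributes the state sum of a ball with the given boundary, and sets its old indices to $0$. It includes the weights of the simplices in its interior and in the interior of the cells with the same base vertex.

If all indices vanish, this is $A_*$, by triangulation independence. A nonzero index again requires an occupied block $B'\sim B$, so $\nu_B\ge p$. There are finitely many spins, so the terms have the form (16) with the same bound on their multiplicity. The remaining arguments are unchanged.

In particular, small complex deformations of the edge weights flow back to the Turaev–Viro model for every $k$. This agrees with the weak coupling phase found numerically for small $k$ in [3].

## V. Discussion

We have added an exact filter to decorated tensor network renormalization and obtained a convergent flow with a certified truncation. The construction needs two properties of the fixed point: it can be blocked exactly, and a shell of it screens whatever lies inside. This is why non-Abelian groups and quantum groups are no harder than Abelian ones. Charged degrees of freedom generated by blocking, which are projected out in [2], are retained here as indices on which the group acts.

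The results have clear limits.

- The block size is very large, and our bounds on $C$ grow at least exponentially with the block volume. The cost $\chi\log\chi$ is an asymptotic statement about sparse amplitudes. We have not implemented the algorithm and claim no speed-up at currently accessible bond dimensions.
- The proven neighbourhoods are correspondingly small. We obtain no estimate of a critical coupling.
- The filter preserves the partition function, but not the distribution of the coarse holonomies. Large Wilson loops would need a separate treatment.
- Our norm is stronger than the Hilbert–Schmidt norm of [8–10]. For a fixed finite initial bond dimension the two are equivalent, but we do not cover all Hilbert–Schmidt perturbations.

The most useful next step would be to reduce the block size. The rule (12) was chosen for simplicity, and it distributes weight to many more blocks than necessary. A sharper rule, combined with computer assisted bounds as in [9], might give neighbourhoods large enough to be reached by a few conventional coarse graining steps.

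## Appendix A: Bounds on the local weights

Each $w(S)$ in (5) is a sum of products $\hat a(x_1)\cdots\hat a(x_{|S|})$ with bounded coefficients, and each tuple occurs at most $C$ times. Since $\|\hat a\|\le1$, there is a constant $C_1$ with $|w(S)|\le C_1$. This holds before and after truncation.

Now regard the $w(S)$ as independent complex variables with $|w(S)|\le2C_1$. In (5) replace $\theta^{|S|}$ by $\prod_{c\in S}t_c$. There is a constant $t_0>0$ such that $|z(V)-1|\le\frac12$ for all small $V$ whenever all $|t_c|\le t_0$. On this polydisc $v_X$ and $u_X$ are holomorphic and bounded by $C$.

If $t_c=0$ for some $c\in X$, the terms $V$ and $V\cup\{c\}$ in (6) cancel, so $v_X=u_X=0$. Both functions are therefore divisible by $\prod_{c\in X}t_c$. By the maximum principle the quotients are bounded by $Ct_0^{-|X|}$.

Setting $t_c=\theta\le\theta_0\le t_0$ gives $|\hat u_X|\le C$ and $|\varphi|\le C\theta$. The untruncated $\varphi$ does not depend on the choice of $\theta$, so (7) follows by taking $\theta=\|a\|$. Cauchy's estimate in the variables $w(S)$ shows that $\hat u_X$ and $\varphi$ are Lipschitz on $|w(S)|\le C_1$, uniformly in $\theta$.

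## Appendix B: Gauge fixing in a block

Consider the edges $(v,v+\hat\mu)$ with $v_\mu\not\equiv b-1$ and $v_\nu\equiv0$ for all $\nu>\mu$, modulo $b$. They form a spanning tree in each fibre of $\pi$, rooted at its coarse vertex. Gauge transformations at the non-root vertices set $g_e=1$ on these trees in a unique way. The volume of this gauge group cancels the factors $|G|^{-1}$ of the tree edges in (1).

The first $b-1$ fine edges of a coarse edge $E$ are tree edges, so the last one carries $h_E$. On all remaining edges (10) defines $\xi_e$. This change of variables is a bijection.

There are $db^d$ edges starting in one fibre. Of these, $b^d-1$ are tree edges and $d$ carry an $h_E$. Hence

$$\sum_{\sigma:\,v(\sigma)=v(B)}m_\sigma=(d-1)(b^d-1).$$

It remains to prove (11). Suppose first that $g$ is flat modulo $N$ in the closed block $B$. For $e\subset B$, the variable $\xi_e$ is the holonomy of a loop made of $e$, the two tree paths from its ends to their roots, and possibly the coarse edge $\pi(e)$. A tree path stays in the coordinate box spanned by its endpoints, so this loop lies in $B$. Since $B$ is simply connected, $\xi_e\in N$. For the same reason $h_P\in N$ for each coarse plaquette of $B$.

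Conversely, suppose that all these $\xi_e$ and $h_P$ lie in $N$. Modulo $N$, the connection $g$ is then the pullback of $h$ by $\pi$. This map sends each fine plaquette of $B$ to a coarse plaquette, edge or vertex of $B$. Thus $g$ is flat modulo $N$, which proves (11).
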